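# The critical path-loss exponents for the energy cost of wireless transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Kumar asked for which attenuation laws r^{−δ} a wireless network must spend a positive amount of energy per bit-meter. Their results left open 3/2 ≤ δ ≤ 5/2 in the plane and 1 ≤ δ ≤ 3/2 on the line. We determine the critical exponents. In the plane the exponent is (3+√17)/4 in their original model and 2 when channel phases are arbitrary. On the line it is 3/2. Below the planar thresholds, for δ > 1, we determine the optimal growth of transport capacity up to constant factors.

## 1. Problem and results

### Model

A network is a finite set of nodes in the plane with mutual distances r_ij ≥ 1. At time t, node j receives

$$Y_j(t)=\sum_{i\ne j}h_{ji}X_i(t)+Z_j(t).$$

The noises are independent Gaussians of variance 1 per real dimension. The gains are fixed and known to all nodes. There are two models.

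- In the **phase-free model** [1], signals are real and h_ji = r_ij^{−δ}.
- In the **arbitrary-phase model** [2], signals are complex and |h_ji| = r_ij^{−δ}.

Each ordered pair (i,j) may have an independent uniform message of rate R_ij. The input X_i(t) is any function of node i's messages and past receptions. The *transport capacity* C_T is the supremum of Σ R_ij r_ij over rates achievable with vanishing error probability.

The energy cost of transport is *positive* if C_T ≤ c(δ)P for every network and every total power budget P. Let Φ(D) be the supremum of C_T over networks of diameter at most D and total power 1. In the second model the supremum is also over phases.

Logarithms are natural. Constants in ≲, ≍ and O(·) depend only on δ.

### Previous results

Xie and Kumar [1] proved that in the plane the cost is positive for δ > 3 and zero for δ < 3/2. On the line they proved that it is zero for δ < 1. In [2] they proved positivity, for arbitrary phases, when δ > 5/2 in the plane and δ > 3/2 on the line. They left the transition regime open. To my knowledge these are the best previous bounds.

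Sharper results are known in other settings. For independent uniform phases, [2] bounds the expected transport capacity when δ > 2. For random placements with per-node power constraints, throughput scaling is treated in [3] (independent fast-fading phases) and [4] (no fading). These results do not give a bound proportional to total power for fixed phases.

| Model | Previous range for the threshold | This paper |
|---|---|---|
| Plane, phase-free | [3/2, 5/2] | **(3+√17)/4 ≈ 1.781** |
| Plane, arbitrary phases | [3/2, 5/2] | **2** |
| Line, either model | [1, 3/2] | **3/2** |

### New results

**Theorem 1 (plane, phase-free).** Let δ\* = (3+√17)/4.

- (a) If δ > δ\*, then C_T ≲ P for every network.
- (b) If 1 < δ < δ\*, then Φ(D) ≍ D^{1−γ} as D → ∞, where γ = 2δ(δ−1)/(δ+1) < 1.

**Theorem 2 (plane, arbitrary phases).**

- (a) If δ > 2, then C_T ≲ P for every network and all phases. In particular, C_T ≲ N for N nodes of power 1 each.
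- (b) If 1 < δ < 2, then Φ(D) ≍ D^{1−γ} as D → ∞, where γ = 2(δ−1)²/δ < 1.
- (c) If 1 < δ < 2, there are networks of N nodes of power 1 each with C_T ≳ N^{2−δ/2}/log N. Thus 2 is also the threshold for linear scaling.

**Theorem 3 (line).** If 0 < δ < 3/2, there are phase-free networks on a line, of diameter at most D and total power 1, with C_T ≳ D^{1−2δ/3}/log D.

I do not decide whether the cost is positive exactly at the thresholds. At δ = δ\*, the proof gives Φ(D) = O(log D).

### Ideas and credit

The constructions for a total power budget use low-duty-cycle ("peaky") signals, as do Fawaz and Médard [5]. Operations that join one node to a whole cluster run one at a time, each with an energy price.

Operating a cluster of n nodes as an antenna array turns out to cost n^{δ−1}. A hop of length L between two such arrays costs L^{2δ}/n². Balancing the two gives the exponent in Theorem 1. The growing clusters we use follow telescopic beamforming [6]. The two-hop sign pattern is a form of matched-filter relaying [7].

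The converses use two further ideas.

1. We move a sparse random sample of nodes across a cut and use it to predict coherent signals. Niesen and Diggavi [8] used this prediction effect in diamond networks.
2. We show that most of what a weak receiver can forward is its own noise. This rests on reverse hypercontractivity [9], which Liu and Özgür [10] applied to a single relay. Lemma 8 below applies to arbitrary interacting nodes.

## 2. Constructions

All nodes in this section lie on the integer grid, and all signals are real.

### 2.1 Arrays

An *array of size n and cost c ≥ 1* is a set of nodes with a root and n designated antennas. While all other nodes are silent, it can perform each of the following operations in O(c) time slots.

- **Spread.** If the root holds s, antenna i obtains σ_i s + e_i. The expected energy is O(c(1+E s²)).
- **Gather.** If antenna j holds f_j + Z_j, where the Z_j are fresh receiver noises, the root obtains n^{−1/2} Σ_j w_j f_j + e. The expected energy is O(c(1+Σ_j E f_j²)).

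Here σ_i ≍ 1 and w_j ≍ 1 are positive constants. The errors e_i and e are fixed linear combinations of fresh receiver noises, each of variance O(1).

**Lemma 4.** For δ > 1 and n = 4^k, there is an array of size n, diameter O(√n) and cost n^{δ−1}.

*Proof.* For 0 ≤ l ≤ k, let C_l be the 2^l × 2^l block of grid points with lower left corner (4·2^l, 0). Put n_l = 4^l. The root is C_0 and the antennas are C_k. All gains between C_l and a neighboring block are ≍ n_l^{−δ/2}.

Traverse the blocks in either increasing or decreasing order. Let M_l be α_l times the gain matrix from C_l to the next block. Choose the scalars α_l > 0 so that the successive images of the all-ones vector have mean 1.

The entries of each gain matrix are positive and comparable, so each image has all its entries ≍ 1. Hence α_l ≍ n_l^{δ/2−1}, and each column of M_l is entrywise comparable to 1/n_l times the next image. Multiplication by positive matrices preserves this comparison. Therefore:

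(∗) Every product of consecutive matrices, starting at block C_l, has all entries ≍ 1/n_l, uniformly in the length of the product.

*Spread.* In increasing order, the nodes of C_l transmit α_l times what they hold. By (∗), every node obtains a multiple ≍ 1 of s, plus noise of variance O(1+Σ_l 1/n_l) = O(1). The energy is at most a constant times

$$\sum_l n_l\alpha_l^2(1+\mathbb E s^2)\lesssim n^{\delta-1}(1+\mathbb E s^2).$$

*Gather.* Put θ_l = (1+k−l)/√n_l and A = Σ_j E f_j². A node of C_l divides its reception by θ_l to get a value x, and transmits θ_{l−1}α_l x. The blocks act in decreasing order. Then

$$x^{(k)}=\sqrt n\,(f+Z),\qquad x^{(l-1)}=M_lx^{(l)}+Z^{(l-1)}/\theta_{l-1}.$$

By (∗), the noise received in C_l contributes variance O(1/(n_lθ_l²)) = O((1+k−l)^{−2}) at each later node. These contributions are summable, so the root's value has the required form.

Also by (∗), the average of E x² over C_l is O(1+A+θ_l^{−2}). The energy is therefore at most a constant times

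$$\sum_l n_l^{\delta-1}\big(1+\theta_l^2(1+A)\big)\lesssim(1+A)\sum_l(1+k-l)^2n_l^{\delta-1}\lesssim(1+A)n^{\delta-1}.\qquad∎$$

### 2.2 Long hops

**Lemma 5.** Take three groups of m arrays of size n and cost c, called sources, relays and destinations. Suppose all distances between different groups are ≍ L. Multiply the gains between relay array b and both source array a and destination array a by a sign ε_ab. For some choice of signs, total power 1 achieves

$$C_T\gtrsim L/\mathcal E,\qquad\text{where }\ \mathcal E=c+\frac{L^{2\delta}}{mn^2}.$$

If m = 1, the sign may be taken to be +1.

*Proof.* Give the source roots independent standard Gaussians s_a, and set λ = L^δ n^{−3/2} m^{−1/2}. One round has three steps.

1. The source arrays spread their values. Then all source antennas simultaneously transmit λ times what they hold.
2. Each relay array gathers and spreads the result. Then all relay antennas simultaneously transmit λ times what they hold.
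3. The destination arrays gather.

Arrays spread and gather one at a time.

In the first hop, antenna j of relay array b receives the signal

$$f_j=(mn)^{-1/2}\sum_a\varepsilon_{ab}\varphi_{ja},\qquad \varphi_{ja}=\frac1n\sum_{i\in a}(L/r_{ij})^\delta(\sigma_is_a+e_i).$$

The φ_ja are centered, have variance O(1), and are independent for different a. So Σ_{j∈b} E f_j² = O(1). The relay root obtains

$$t_b=m^{-1/2}\sum_a\varepsilon_{ab}\psi_{ab}+e_b,\qquad\psi_{ab}=\frac1n\sum_{j\in b}w_j\varphi_{ja}.$$

For every choice of signs, E t_b² = O(1) and E[ψ_ab s_a] ≍ 1.

In the second hop, antenna j of destination array a receives the signal

$$f_j=(mn)^{-1/2}\sum_b\varepsilon_{ab}(\mu_{jb}t_b+e_{jb}),$$

where μ_jb ≍ 1 and e_jb is noise of variance O(1). Thus

$$\sqrt n f_j=\frac1m\sum_b\mu_{jb}\psi_{ab}+\frac1m\sum_b\sum_{a'\ne a}\varepsilon_{ab}\varepsilon_{a'b}\mu_{jb}\psi_{a'b}+\frac1{\sqrt m}\sum_b\varepsilon_{ab}(\mu_{jb}e_b+e_{jb}).$$

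Only the first sum involves s_a. So the value u_a gathered at destination a satisfies E[u_a s_a] ≍ 1.

Now choose the signs independently and uniformly. The quantities μ, ψ and e do not depend on them. Within each of the last two sums, the sign monomials are orthonormal. Hence all three sums have mean square O(1).

Fix signs for which Σ_a Σ_{j∈a} E f_j² = O(m). When m = 1, either sign works. Then Σ_a E u_a² = O(m), and a round uses O(m𝓔) energy and O(m𝓔) slots.

Repeated rounds form a memoryless interference channel. Independent Gaussian codebooks, with interference treated as noise, achieve a sum rate per round of

$$\sum_aI(s_a;u_a)\ge\frac12\sum_a\frac{(\mathbb E u_as_a)^2}{\mathbb E u_a^2}\gtrsim m.$$

Finally, lower the duty cycle to one round per Cm𝓔 slots, with C a large constant. The total power is then below 1, and the sum rate is ≳ 1/𝓔. The power constraint can even be enforced surely: silence any node that reaches twice its expected energy. By the law of large numbers this has vanishing probability. ∎

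### 2.3 Lower bounds in Theorems 1(b) and 2(b)

Use the arrays of Lemma 4, with L a small constant times D.

For Theorem 1(b), take m = 1 and n ≍ L^{2δ/(δ+1)}. The arrays have diameter o(L), all gains are positive, and 𝓔 ≍ L^{2δ(δ−1)/(δ+1)}.

For Theorem 2(b), take n ≍ L^{2−2/δ} and m ≍ L²/n. Each group fits in a square of side L, and

$$\mathcal E\asymp n^{\delta-1}+L^{2\delta-2}/n\asymp L^{2(\delta-1)^2/\delta}.\qquad∎$$

### 2.4 Proofs of Theorems 3 and 2(c)

Here we use digital arrays. Take n nodes along a path with unit steps, all of them antennas. To spread, pass the root's value along the path. To gather, pass a running sum back to the root.

Round every value passed to a multiple of L^{−C}. All coefficients, second moments and numbers of nodes in Lemma 5 are polynomially bounded in L. So for a large constant C, rounding changes the signals there by negligible amounts, and each rounded value has entropy O(log L).

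Over a long block of rounds, each link sends only a bin index of its sequence of values. A rate of O(log L) nats per round allows recovery with vanishing error probability. A unit link operating alone has constant capacity at unit power. Lemma 5 therefore applies with c = n log L.

For **Theorem 3**, put three such arrays on a line, with m = 1 and n ≍ L^{2δ/3} = o(L). Then 𝓔 ≲ L^{2δ/3} log L, as required. ∎

For **Theorem 2(c)**, let each path fill a square. Take n ≍ L^{δ−1} and m ≍ L^{3−δ}. Then N ≍ L² and λ ≍ 1, so the long hops cost each node O(1) energy per round.

Run all the unit links simultaneously, pipelining successive blocks and alternating the two directions. Use independent Gaussian codebooks for different links and blocks. Averaged over codebooks, the interference at any node is Gaussian with variance at most Σ_i r_ij^{−2δ} = O(1). So every link still has constant rate, and a round takes O(log L) slots at power 1 per node. Hence

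$$C_T\gtrsim mL/\log L\asymp N^{2-\delta/2}/\log N.\qquad∎$$

## 3. A converse for general Gaussian networks

Fix a network with gain matrix H, and a sequence of codes of length T with vanishing error probability. Write E_i = Σ_t E|X_i(t)|².

For a set S of nodes, let H_S denote the rows of H indexed by S. Let R(S) be the total rate of messages with source outside S and destination in S. For a matrix A, define

$$\Delta_S(A)=\sum_{t=1}^T\mathbb E\,\big|AX(t)-\mathbb E[AX(t)\mid X_S(t)]\big|^2.$$

We use the standard fact that the information conveyed through unit Gaussian noise is at most half the total variance of the signal. With this fact, the cut-set bound [11, Thm. 15.10.1] gives, in both models,

$$TR(S)\le\tfrac12\Delta_S(H_S)+o(T).\tag{1}$$

Theorem 1 needs a different inequality. The rest of this section concerns real networks.

**Fact 6 (Borell's reverse hypercontractivity [9]).** Let g and g′ be independent standard Gaussians, let 0 < q ≤ 1, and let φ: ℝ → [0,1] be measurable. Then

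$$\mathbb E_g\log\mathbb E_{g'}\,\varphi\big(\sqrt{1-q}\,g+\sqrt q\,g'\big)\ge\tfrac1q\log\mathbb E\,\varphi(g)^q.$$

**Lemma 7.** Let η ~ N(0,1/2), and let φ: ℝ → [0,1] be a random function determined by a random variable 𝒢. Let ξ ~ N(0,ρ²) be independent of (η,𝒢), with ρ² < 1/2. Let z ~ N(0,1/2−ρ²) be independent of everything else. With q = 1−2ρ²,

$$\mathbb E\log\mathbb E_z\varphi(\xi+z)\ge\mathbb E\log\varphi(\eta)-\tfrac1qI(\eta;\mathcal G).$$

*Proof.* Condition on 𝒢, and let μ = N(0,1/2). By Fact 6, the conditional expectation of the left side is at least q^{−1} log ∫φ^q dμ. For any probability measure π, the variational formula for relative entropy gives

$$\log\int\varphi^q\,d\mu\ge q\int\log\varphi\,d\pi-D(\pi\|\mu).$$

Take π to be the conditional law of η, and average over 𝒢. ∎

**Lemma 8 (soft cut).** Let S and B be disjoint sets of nodes. Suppose

$$H_B=H'+H''+UG,$$

where H′ and H″ have nonzero columns only in S∪B. Let K be a positive diagonal matrix indexed by S∪B, and let U_j denote row j of U. Assume that

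$$\|H'K^{-1/2}\|_{\rm op}^2\le\tfrac12,\qquad\rho_j^2:=\sum_i\frac{(H''_{ji})^2}{K_i}+|U_j|^2\le\tfrac14\quad(j\in B).$$

Then

$$TR(S\cup B)\le\Delta_S(H_S)+\Delta_S(G)+4\sum_{j\in B}\rho_j^2K_jE_j+o(T).\tag{2}$$

The proof builds an observer who can decode every message entering S∪B. It then shows that all but a fraction 2ρ_j² of the information the observer gets from node j is matched by information about that node's own noise.

*Proof.* **Step 1: the observer.** Let ζ(t), ζ′(t) and ω(t) be standard Gaussian vectors. Realize the noise at B as

$$Z_B(t)=H'K^{-1/2}\zeta(t)+\nu(t)+\eta(t),$$

where η(t) ~ N(0, I/2) and ν(t) ~ N(0, I/2 − H′K^{−1}H′ᵀ). All these vectors are independent of one another, across time, and of the messages and the other receiver noises. Define

$$V=K^{1/2}X_{S\cup B}+\zeta,\qquad V'=K^{1/2}X_{S\cup B}+\zeta',\qquad W=GX+\omega.$$

The noises ζ′ and ω never enter the network.

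Let M be the tuple of messages counted in R(S∪B). The observer's record Π has three parts:

- Π_0 consists of all messages not in M.
- Π_t = (Y_S(t), W(t), V(t), V′(t), ν(t)) for 1 ≤ t ≤ T.
- Π_{T+1} = (M̂_j)_{j∈B}, where M̂_j lists node j's estimates of the messages in M addressed to it.

The past Π_{<t} determines X_S(t). The whole record determines the decoders' estimates of M. By Fano's inequality,

$$I(M;\Pi)\ge TR(S\cup B)-o(T).\tag{3}$$

Let Ω consist of M and all receiver noises outside S∪B. We have

$$Y_B-\eta=H'K^{-1/2}V+\nu+(H_B-H')X.\tag{4}$$

By induction on t, the triple (Ω, η(<t), Π_{<t}) determines Y(<t) and X(t).

From Π_t the observer can compute

$$\hat Y:=H'K^{-1/2}V+\nu+H''K^{-1/2}V'+UW=Y_B-\eta+\xi,\tag{5}$$

where ξ = H″K^{−1/2}ζ′ + Uω. The coordinate ξ_j(t) has variance ρ_j².

**Step 2: accounting.** For j ∈ B, define

$$O_j=\sum_{t=1}^TI\big(X_j(t);V_j(t),V_j'(t)\mid\Pi_{<t}\big)+H(\hat M_j\mid\Pi_{\le T}),$$

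$$J_j=\sum_{t=1}^TI\big(\eta_j(t);\Pi,\Omega,\eta(<t)\big).$$

If R_j is the total rate of the messages in M addressed to j, then

$$O_j\le K_jE_j+TR_j+o(T).\tag{6}$$

For 1 ≤ t ≤ T, the record Π_t is a linear function of X(t) plus noise independent of (Ω, η, Π_{<t}). Its blocks have independent noises, and so do the coordinates of V and V′. Given Π_{<t}, the vector ν(t) and the coordinates of V(t), V′(t) in S carry no information about X(t). The chain rule and subadditivity of entropy give

$$I(\Omega,\eta;\Pi)\le\tfrac12\Delta_S(H_S)+\tfrac12\Delta_S(G)+\sum_{j\in B}O_j.\tag{7}$$

The coordinates of η are independent of one another and of Ω. Therefore

$$I(\eta;\Pi\mid\Omega)=\sum_tI\big(\eta(t);\Pi,\Omega,\eta(<t)\big)\ge\sum_{j\in B}J_j.\tag{8}$$

In particular, every J_j is finite.

**Step 3: the key inequality.** We claim that

$$J_j\ge(1-2\rho_j^2)\,O_j.\tag{9}$$

Fix j and put q = 1−2ρ_j². Write Λ_t = (V_j(t), V′_j(t)) for t ≤ T, and Λ_{T+1} = M̂_j.

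Let k_t(· | y_{<t}) be the density of Λ_t when node j has received y_{<t}. It also depends on the node's own messages, which are in Π_0. For t ≤ T it is a two-dimensional Gaussian density with identity covariance. For t = T+1 it is the indicator of the decoder's output. So 0 ≤ k_t ≤ 1.

Let p_t(· | Π_{<t}) be the true conditional density of Λ_t (a mass function when t = T+1). Then

$$O_j=\sum_{t=1}^{T+1}\mathbb E\log\frac{k_t(\Lambda_t\mid Y_j(<t))}{p_t(\Lambda_t\mid\Pi_{<t})}.\tag{10}$$

Now imagine feeding node j simulated receptions after time t. For 0 ≤ t ≤ T, define the random function

$$g_t(y_1,\dots,y_t)=\mathbb E_z\prod_{\tau=t+1}^{T+1}k_\tau(\Lambda_\tau\mid y_{<\tau}),\qquad y_\tau:=\hat Y_j(\tau)+z_\tau\ \ (\tau>t).$$

The expectation is only over independent variables z_τ ~ N(0, 1/2−ρ_j²). The function g_t takes values in [0,1] and is determined by Π_0 and Π_{>t}. Put ℓ_t = E log g_t(Y_j(≤t)). Then ℓ_T = 0.

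For 1 ≤ t ≤ T, let

$$\mathcal G_t=\big(\Pi_0,\ \Pi_{>t},\ Y_j(<t),\ Y_j(t)-\eta_j(t)\big),\qquad\varphi(u)=g_t\big(Y_j(<t),\,Y_j(t)-\eta_j(t)+u\big).$$

The function φ is determined by 𝒢_t. By (5),

$$g_{t-1}(Y_j(<t))=k_t(\Lambda_t\mid Y_j(<t))\;\mathbb E_z\varphi(\xi_j(t)+z).$$

The variable ξ_j(t) depends only on ζ′(t) and ω(t). These affect neither the network nor Π_{>t}, so ξ_j(t) is independent of (η_j(t), 𝒢_t). By (4), 𝒢_t is a function of (Π, Ω, η(<t)). Lemma 7 and data processing give

$$\ell_{t-1}\ge\mathbb E\log k_t(\Lambda_t\mid Y_j(<t))+\ell_t-\tfrac1qI\big(\eta_j(t);\Pi,\Omega,\eta(<t)\big).$$

Sum over t. Since k_{T+1} equals 1 on the true receptions,

$$\ell_0\ge\sum_{t=1}^{T+1}\mathbb E\log k_t(\Lambda_t\mid Y_j(<t))-J_j/q.\tag{11}$$

For a fixed sequence Ŷ_j, the quantity g_0 is the joint density of the outputs of a fully simulated node. That node is causal. So g_0 is a product of conditional densities

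$$Q_t\big(\Lambda_t\mid\Lambda_{<t},\hat Y_j(<t),\Pi_0\big),$$

whose conditioning variables are functions of Π_{<t}. Nonnegativity of relative entropy gives

$$\ell_0\le\sum_{t=1}^{T+1}\mathbb E\log p_t(\Lambda_t\mid\Pi_{<t}).$$

Together with (10) and (11), this proves (9).

**Step 4: conclusion.** We have I(M;Π) ≤ I(Ω;Π) = I(Ω,η;Π) − I(η;Π | Ω). By (7), (8) and (9),

$$I(M;\Pi)\le\tfrac12\Delta_S(H_S)+\tfrac12\Delta_S(G)+\sum_{j\in B}2\rho_j^2O_j.$$

Insert (3) and (6). Since 2ρ_j² ≤ 1/2, the terms TR_j contribute at most TR(S∪B)/2. Rearranging gives (2). ∎

## 4. The upper bounds

Fix a vertical line. Let 𝓡 be the set of nodes strictly to its right, and 𝓛 the set of remaining nodes. Let d_i be 1 plus the distance from node i to the line. Then |d_i − d_j| ≤ r_ij always, and d_i + d_j ≤ 3r_ij for nodes on opposite sides.

We treat three cases, with the following parameters.

| Case | β | κ | γ = β − κ |
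|---|---|---|---|
| I: phase-free, 1 < δ < 2 | 2δ/(δ+1) | β(2−δ) | 2δ(δ−1)/(δ+1) = 2δ − 2β |
| II: arbitrary phases, 1 < δ < 2 | 2 − 2/δ | β(2−δ) | 2(δ−1)²/δ = 2δ − 2 − β |
| III: arbitrary phases, 2 < δ < 3 | δ − 1 | 0 | δ − 1 = 2δ − 2 − β |

In every case,

$$0\le\kappa<\beta<2,\qquad\gamma\le\beta(\delta-1),\qquad\theta:=2\delta-1-\gamma>\max(1,\beta).$$

**Proposition 9.** In each case,

$$TR(\mathcal R)\lesssim\sum_id_i^{-\gamma}E_i+o(T).$$

### 4.1 Near and far pairs

Because nodes are 1-separated, a disk of radius u ≥ 1 contains O(u²) nodes. Its intersection with a strip of width 1 contains O(u) nodes. All sums below are estimated from these two facts.

Call a pair of distinct nodes *near* if r_ij ≤ ½ min(d_i,d_j)^{β/2}, and *far* otherwise. Near pairs have d_i ≍ d_j.

**Lemma 10.** For 0 ≤ s ≤ β and any vector x,

$$\sum_jd_j^{-s}\Big(\sum_{i\text{ near }j}r_{ij}^{-\delta}|x_i|\Big)^2\lesssim\sum_id_i^{\kappa-s}|x_i|^2.\tag{12}$$

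Moreover, for every node i,

$$\sum_{j\text{ far from }i}(d_i/d_j)^s\,r_{ij}^{-2\delta}\lesssim d_i^{-\gamma}.\tag{13}$$

*Proof.* We have Σ_{i near j} r_ij^{−δ} ≲ d_j^{κ/2}. By Cauchy–Schwarz, the left side of (12) is at most a constant times

$$\sum_jd_j^{\kappa/2-s}\sum_{i\text{ near }j}r_{ij}^{-\delta}|x_i|^2.$$

Exchange the sums, use d_j ≍ d_i, and apply the same bound again. This gives (12).

For (13), first consider far nodes with d_j ≥ d_i/2. They satisfy r_ij > d_i^{β/2}/4, so they contribute O(d_i^{−β(δ−1)}) = O(d_i^{−γ}).

The remaining nodes satisfy r_ij ≥ d_i/2. Those with k ≤ d_j < k+1 lie in two unit strips and contribute O((d_i/k)^θ d_i^{1−2δ}). Since θ > 1, the sum over k is O(d_i^{θ+1−2δ}) = O(d_i^{−γ}). ∎

### 4.2 Sampling

Put each node i, on either side of the line, into S independently with probability p_i = d_i^{−β}/2. The set S is a device of the proof and is independent of the operation of the code. Each source lies outside S with probability at least 1/2, so

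$$\mathbb E_S\,R(S\cup\mathcal R)\ge\tfrac12R(\mathcal R).\tag{14}$$

Use the Horvitz–Thompson estimate X̂_i = X_i 1{i∈S}/p_i, which is a function of X_S. Given X, its errors are independent and centered, with variances at most |X_i|²/p_i. So for a fixed matrix A with columns A^i,

$$\mathbb E_S\,\Delta_S(A)\le2\sum_id_i^{\beta}|A^i|^2E_i.\tag{15}$$

For a sampled receiver j, estimate the far part of (HX)_j using X̂, and estimate the near part by zero. This estimate does not involve the indicator of j ∈ S. Hence

$$\mathbb E_S\,\Delta_S(H_S)\le2\sum_{t,j}p_j\,\mathbb E\bigg[\Big(\sum_{i\text{ near }j}r_{ij}^{-\delta}|X_i(t)|\Big)^2+\sum_{i\text{ far from }j}\frac{r_{ij}^{-2\delta}|X_i(t)|^2}{p_i}\bigg].$$

Lemma 10 with s = β gives

$$\mathbb E_S\,\Delta_S(H_S)\lesssim\sum_id_i^{-\gamma}E_i.\tag{16}$$

### 4.3 Proposition 9 in cases II and III

Let H^× be the block of gains from 𝓛 to 𝓡. Apply the cut-set bound (1) to S∪𝓡. The inputs of 𝓡 are then known, so

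$$TR(S\cup\mathcal R)\le\tfrac12\Delta_S(H_S)+\tfrac12\Delta_S(H^\times)+o(T).$$

Column i of H^× has squared norm O(d_i^{2−2δ}), since all its entries have r_ij ≥ d_i/3. Also β+2−2δ = −γ. Average over S and apply (14), (15) and (16). ∎

### 4.4 Proposition 9 in case I

The absence of phases is used only in the following factorization.

**Lemma 11.** In the phase-free model, for 0 < β < 2δ, there are real matrices U and G with H^× = UG whose rows U_j and columns G^i satisfy

$$|U_j|^2\le\tfrac18d_j^{-\beta},\qquad|G^i|^2\le C(\beta,\delta)\,d_i^{\beta-2\delta}.$$

*Proof.* Let v_i be the vertical coordinate of node i. Put w_j = d_j + √−1 v_j for j ∈ 𝓡, and w_i = d_i − √−1 v_i for i ∈ 𝓛. Then r_ij ≤ |w_i+w_j| ≤ r_ij+2. So

$$r_{ij}^{-\delta}=|w_i+w_j|^{-\delta}+b_{ji},\qquad|b_{ji}|\le2\delta\,r_{ij}^{-\delta-1}.$$

We factor the two terms separately.

For a > 0 and Re w > 0, define a function on (0,∞)² by

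$$\psi_{a,w}(s,u)=(su)^{(a-2)/4}e^{-sw-u\bar w}.$$

The Gamma integral gives

$$\|\psi_{a,w}\|_2^2=\Gamma(a/2)^2(2\,\mathrm{Re}\,w)^{-a},\qquad\iint\psi_{\beta,w_j}\,\psi_{2\delta-\beta,w_i}=\Gamma(\delta/2)^2|w_i+w_j|^{-\delta}.$$

Regard complex L² as a real Hilbert space, and conjugate the second function. The first term is then a real inner product of vectors with squared norms O(d_j^{−β}) and O(d_i^{β−2δ}). There are finitely many vectors, so they lie in a finite-dimensional subspace.

For the second term, assign to j the j-th coordinate vector times d_j^{−β/2}. Assign to i the vector (d_j^{β/2} b_ji)_{j∈𝓡}. Since d_i, d_j ≤ 3r_ij, its squared norm is at most a constant times

$$\sum_{j:\ r_{ij}\ge d_i/3}r_{ij}^{\beta-2\delta-2}\lesssim d_i^{\beta-2\delta}.$$

Take the direct sum of the two factorizations. Then rescale U by a small constant and G by its reciprocal. ∎

Apply Lemma 8 with the random set S and with B = 𝓡∖S. Let H′ and H″ consist of the near and far gains, respectively, from 𝓡 to B. Take U and G from Lemma 11, keeping only the rows of U in B. Put K_i = C d_i^κ, with C a large constant.

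We check the hypotheses. By (12) with s = 0,

$$\|H'K^{-1/2}\|_{\rm op}^2=O(1/C)\le\tfrac12.$$

By (13) with s = κ, with the roles of i and j exchanged,

$$K_j\sum_i\frac{(H''_{ji})^2}{K_i}\lesssim d_j^{-\gamma},$$

with a constant independent of C. So ρ_j² ≤ O(1/C) + 1/8 ≤ 1/4. With C now fixed,

$$\rho_j^2K_j\lesssim d_j^{-\gamma}+d_j^{\kappa-\beta}\lesssim d_j^{-\gamma}.$$

Finally, (15) and Lemma 11 give

$$\mathbb E_S\,\Delta_S(G)\lesssim\sum_id_i^{2\beta-2\delta}E_i=\sum_id_i^{-\gamma}E_i.$$

Average (2) over S, and apply (14) and (16). This completes the proof of Proposition 9. ∎

### 4.5 Completion of Theorems 1 and 2

Pass to a subsequence of codes along which each E_i/T converges to a limit P_i. Then ΣP_i ≤ P. For every vertical line, Proposition 9 bounds the rate crossing it from left to right by O(Σ_i P_i d_i^{−γ}).

Integrate over the position of the line across the network. Each left-to-right message is counted for a length equal to its horizontal displacement. Repeat in the other three axis directions and add. For a network of diameter at most D, this yields

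$$C_T\lesssim P\int_0^D(1+a)^{-\gamma}\,da.\tag{17}$$

When γ < 1, the right side is O(PD^{1−γ}). Cases I and II give the upper bounds in Theorems 1(b) and 2(b).

When γ > 1, the right side is O(P), uniformly in D. This always holds in case III. In case I it holds exactly when 2δ² − 3δ − 1 > 0, that is, when δ > (3+√17)/4.

It remains to cover exponents above the ranges in the table. Apart from Lemma 11, the argument uses only the inequality |h_ji| ≤ r_ij^{−δ}. Lemma 11 holds for the true exponent, and its bound on |G^i| decays faster as that exponent grows. So (17), with the parameters of a given δ, also holds for every larger true exponent. This proves Theorems 1(a) and 2(a). ∎

## References

1. L.-L. Xie and P. R. Kumar, "A network information theory for wireless communication: scaling laws and optimal operation," *IEEE Trans. Inf. Theory* 50(5), 2004.
2. L.-L. Xie and P. R. Kumar, "On the path-loss attenuation regime for positive cost and linear scaling of transport capacity in wireless networks," *IEEE Trans. Inf. Theory* 52(6), 2006.
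3. A. Özgür, O. Lévêque and D. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory* 53(10), 2007.
4. A. Özgür, O. Lévêque and E. Preissmann, "Scaling laws for one- and two-dimensional random wireless networks in the low-attenuation regime," *IEEE Trans. Inf. Theory* 53(10), 2007.
5. N. Fawaz and M. Médard, "On the non-coherent wideband multipath fading relay channel," arXiv:1002.3047.
6. A. Merzakreeva, O. Lévêque and A. Özgür, "Telescopic beamforming for large wireless networks," *Proc. ISIT*, 2013. See also their "Hierarchical beamforming for large one-dimensional wireless networks," *Proc. ISIT*, 2012.
7. H. Bölcskei, R. Nabar, Ö. Oyman and A. Paulraj, "Capacity scaling laws in MIMO relay networks," *IEEE Trans. Wireless Commun.* 5(6), 2006.
8. U. Niesen and S. Diggavi, "The approximate capacity of the Gaussian N-relay diamond network," arXiv:1008.3813.
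9. C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.* 180, 1982.
10. J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.
11. T. Cover and J. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
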